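\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
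\newcommand{\RR}{\mathbb R}\newcommand{\TT}{\mathbb T}\newcommand{\LL}{\mathbb L}
\newcommand{\sS}{\mathsf S}\newcommand{\sO}{\mathsf O}\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}\newcommand{\sU}{\mathsf U}\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}\newcommand{\sQ}{\mathsf Q}
\newcommand{\vv}{\mathbf v}
\newcommand{\Knum}{K^{\mathrm{num}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A converse to the Positivity Lemma]{Nef divisors on Bridgeland moduli spaces:\\ a converse to the Positivity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
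Bayer, Craw and Zhang attached a nef divisor class to a family of Bridgeland semistable complexes with compact support. We remove several hypotheses from their theorem, and we determine exactly which classes arise on a smooth projective surface from families of pairwise inequivalent objects: they are the positive combinations of strictly nef divisors. Each of them occurs on a fine moduli space, for a stability condition on a smooth projective variety that has the support property on the whole numerical Grothendieck group. Thus the Bayer--Macr\`i divisor need not be ample, or even big. For a stability condition of the same kind, we construct a proper moduli space of semistable objects that is not projective.

The main tool embeds a stability condition with the support property on any quotient of the numerical Grothendieck group into one with the full support property on a larger variety.
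\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Moduli spaces of Bridgeland semistable objects are not built as GIT quotients, so they have no obvious polarisation. The substitute is the divisor class of Bayer--Macr\`i \cite{BM14}, whose Positivity Lemma says that it is positive on every curve along which the objects vary. Bayer--Craw--Zhang \cite[Theorem~1.2.1]{BCZ} extended this to complexes with compact support on a normal quasi-projective scheme in characteristic zero.

One would like to replace `positive on curves' by `ample', as asked in \cite[Question~1]{BM14}, and to deduce that the moduli spaces are projective. Mizuno--Yoshida \cite{MY} recently achieved both for one distinguished component of the stability manifold of a projective scheme. In this paper we consider arbitrary stability conditions. Positivity on curves turns out to need very few assumptions. Ampleness and projectivity both fail, even on smooth projective varieties and with the strongest form of the support property.

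\subsection{The main results}
Let $Y$ and $S$ be separated schemes of finite type over an algebraically closed field. As in \cite{BCZ}, write $D_c(Y)$ for the category of bounded complexes of coherent sheaves with proper support, and $\Knum_c(Y)$ for its Grothendieck group modulo the classes that pair to zero with every perfect complex. A \emph{pre-stability condition} $\sigma=(Z_\sigma,\cP_\sigma)$ is a central charge with a compatible slicing. It is a \emph{numerical stability condition} if $Z_\sigma$ factors through $\Knum_c(Y)$ and the support property holds on the whole of this lattice \cite[Definition~5.2.1]{BCZ}.

A \emph{family of $\sigma$-semistable objects of class $\vv\neq0$} is an $S$-perfect complex $\cE$ on $Y\times S$ whose closed fibres $\cE_s$ are semistable objects of $D_c(Y)$ of class $\vv$ and of a fixed phase. Writing $\Phi_\cE$ for the integral functor with kernel $\cE$, we put
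\begin{equation}\label{eq:ell}
\ell_{\cE,\sigma}\cdot C=\Im\left(\frac{Z_\sigma(\Phi_\cE(\cO_C))}{-Z_\sigma(\vv)}\right)
\end{equation}
for a proper integral curve $C\subseteq S$.

\begin{theorem}\label{thm:positivity}
Let $\sigma$ be a pre-stability condition on $D_c(Y)$ such that $Z_\sigma$ factors through $\Knum_c(Y)$ and every $\cP_\sigma(\phi)$ has finite length. Let $\cE$ be a family of $\sigma$-semistable objects of class $\vv$ over $S$.
\begin{enumerate}
\item The support of $\cE$ is proper over $S$, and \eqref{eq:ell} defines a class $\ell_{\cE,\sigma}\in N^1(S)$.
\item For every proper integral curve $C\subseteq S$, either $\ell_{\cE,\sigma}\cdot C=0$ and all the objects $\cE_c$ with $c\in C$ are S-equivalent, or $\ell_{\cE,\sigma}\cdot C>0$ and each S-equivalence class meets $C$ in a finite set.
\item If $\sigma$ is a numerical stability condition, then $\ell_{\cE,\sigma}$ is a positive real combination of nef Cartier divisors, each of which has degree zero on exactly the same curves as $\ell_{\cE,\sigma}$.
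\end{enumerate}
\end{theorem}

In \cite{BCZ} the properness in (i) is a hypothesis, as are the support property and conditions on $Y$. Our principal result is the following converse. Recall that a divisor is \emph{strictly nef} if it has positive degree on every curve.

\begin{theorem}\label{thm:converse}
Let $W$ be a smooth complex projective surface and let $\ell\in N^1(W)$. The following are equivalent:
\begin{enumerate}
\item $\ell$ is a positive real combination of strictly nef divisors;
\item $\ell=\ell_{\cE,\sigma}$ for some $Y$, some numerical stability condition $\sigma$ on $D_c(Y)$, and some family $\cE$ over $W$ no two of whose fibres are S-equivalent;
\item there are a smooth projective rational variety $X$, a numerical stability condition $\Sigma$ on $D(X)$ and a class $\vv$ such that all $\Sigma$-semistable objects of class $\vv$ and phase $1$ are stable, $W$ is their fine moduli space, and $\ell$ is the class attached to the universal family.
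\end{enumerate}
\end{theorem}

The surfaces of Mumford and Nagata carry strictly nef divisors of square zero. Hence the Bayer--Macr\`i class of a smooth projective fine moduli space can fail to be ample, big or semiample, and the answer to \cite[Question~1]{BM14} is negative. One might still hope that some other divisor is always ample. This fails too.

\begin{theorem}\label{thm:nonprojective}
There exist a smooth complex projective rational variety $X$, a numerical stability condition $\Sigma$ on $D(X)$, a class $\vv$, and an open and closed substack $\cM$ of the stack of $\Sigma$-semistable objects of class $\vv$ and phase $1$, such that $\cM$ is algebraic of finite type and has a proper good moduli space $M$ which is not projective.
\end{theorem}

Here `open and closed' means that $\cM$ cuts out an open and closed subset of the base of every family of such objects. We do not claim that the rest of the stack is of finite type.

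\subsection{Enlarging the lattice}
A stability condition may have the support property only on a small quotient of the numerical Grothendieck group. Theorems~\ref{thm:converse} and~\ref{thm:nonprojective} rest on the fact that this defect disappears on a larger variety.

\begin{theorem}\label{thm:embedding}
Let $W$ be a smooth complex projective variety, and let $\sigma$ be a stability condition on $D(W)$ with respect to a quotient lattice $\Lambda$ of $\Knum(W)$. There exist a smooth projective rational variety $X$, a numerical stability condition $\Sigma$ on $D(X)$, and an integral functor $\Phi\colon D(W)\to D(X)$ with $Z_\Sigma\circ\Phi=Z_\sigma$ such that:
\begin{enumerate}
\item $\Phi$ preserves semistability, stability and phases;
\item $\Phi$ is bijective on $\Hom^p(V,V')$ for $p\le2$ and $V,V'$ in the heart of $\sigma$;
\item if $\Im Z_\sigma\neq0$, every $\Sigma$-semistable object of phase $1$ and class $[\Phi V]$ has the form $\Phi V'$, where $V'\in\cP_\sigma(1)$ has the same class as $V$ in $\Lambda$.
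\end{enumerate}
\end{theorem}

The idea is as follows. A categorical resolution of the nodal cubic $\bar C$ contains an object $\sO$ of class zero whose only higher self-extension lies in degree three. The functor $V\mapsto V\boxtimes\sO$ therefore remembers the heart of $\sigma$ and forgets every numerical invariant. We restore just the invariants in $\Lambda$ by gluing on the derived category of a projective space. We then combine $\sigma$ with a stability condition of very large mass on the quotient category $D(W\times\bar C)$, using a general gluing result (Theorem~\ref{thm:gluing}).

\subsection{Additional background and outlook}
For stability conditions with well-behaved moduli stacks, the Bayer--Macr\`i class descends to a strictly nef class on a proper good moduli space \cite{BLM,AHH}. Building on work of Chunyi Li \cite{CLi}, the paper \cite{LLL} constructs a distinguished component of such stability conditions on every projective scheme, and Cheng \cite{Cheng} proves that they are numerical. We use these as an ingredient. By \cite{MY}, our counterexamples lie outside this component.

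The closest earlier example is due to Zhirui Li \cite{ZLi}. To disprove the mass--Hom bound conjecture, he builds a stability condition from the strictly nef divisor on Mumford's surface. It has the support property only for a lattice of rank two, so it is not numerical in the above sense. Lemma~\ref{lem:surface} is his construction, carried out on an arbitrary surface. The pencil argument that proves nefness in Theorem~\ref{thm:positivity} appears, for projective schemes, in \cite[Lemma~2.2]{MY}.

Our gluing of t-structures follows \cite[\S1.4]{BBD}. Stability conditions were glued along semiorthogonal decompositions in \cite{CP}, and their behaviour under quotients by a massless subcategory is studied in \cite{BPPW,Chou}. The resolution of the nodal cubic is that of Burban--Drozd \cite{BD}; for the object $\sO$ see also \cite{KS}. We realise glued categories geometrically by a variant of Orlov's method \cite{Orlov}.

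Two questions remain open here. We prove the converse only for surfaces, although Theorem~\ref{thm:embedding} holds in every dimension. Also, $M$ parametrises strictly semistable objects, and we do not know whether a proper fine moduli space can be non-projective.

\subsection{Running assumptions and notation}
Outside Section~\ref{sec:positivity} we work over $\CC$. We write $D(X)$ for the bounded derived category of coherent sheaves, and all functors are derived. We put $\Hom^p(A,B)=\Hom(A,B[p])$ and $\fib(\alpha)=\cone(\alpha)[-1]$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$ independent of the objects considered.

A \emph{stability condition with respect to} $\cl\colon K(\cD)\to\Lambda$, where $\Lambda$ is a lattice of finite rank, is a pre-stability condition $(Z,\cP)$ such that $Z$ factors through $\cl$ and $\|\cl E\|\lesssim|Z(E)|$ for semistable $E$. Its heart is $\cP((0,1])$. The \emph{mass} $m(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$; it is subadditive in exact triangles \cite[Proposition~3.3]{Ikeda}.

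A \emph{geometric category} is an admissible subcategory of $D(X)$, for $X$ smooth and projective but possibly disconnected, with its dg enhancement. Functors between geometric categories are integral functors, so they have both adjoints. We write $\|G\|$ for the norm of the numerical class of $G$.

\section{Gluing stability conditions along a quotient}
In this section we build a stability condition on a category from one on a subcategory and one on the Verdier quotient. The subcategory need not be admissible, and its Grothendieck group need not inject into that of the ambient category.

\subsection{Amplitude and complexity}
A set of complexes has \emph{bounded amplitude} if their cohomology sheaves lie in a fixed finite range of degrees. Functors between geometric categories preserve this property.

\begin{lemma}\label{lem:amplitude}
Let $\cD$ be a geometric category, or $D(X)$ for a Gorenstein projective variety $X$. Fix a bounded t-structure on $\cD$. A set of objects has bounded amplitude if and only if it lies in $\cD^{[a,b]}$ for some $a,b$.
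\end{lemma}
\begin{proof}
Let $\cD\subseteq D(X)$ with $X\subseteq\PP^n$, and let $\cA$ be the heart. For $0\le k\le n$, the functors $\Hom(\cO(-k),-)$ and $\Hom(-,\omega_X(-k))$ are represented by objects of $\cD$. By Serre duality, $H^p(X,A(k))=0$ for $|p|\gg0$, uniformly in $A\in\cA$. Beilinson's resolution on $\PP^n$ shows that $\cA$ has bounded amplitude. Conversely, if $G$ ranges over a set of bounded amplitude, then $\Hom(\cA[p],G)=0=\Hom(G,\cA[-p])$ for $p\gg0$, uniformly in $G$.
\end{proof}

Fix a split generator in each geometric category. Following \cite{DHKK}, let $\delta(G)$ be the least $n$ such that $G$ is a summand of an iterated extension of $n$ shifts of the generator. This is subadditive in triangles. So are the mass and the total dimension of $\Hom^*(A,-)$. Hence, for any functor $\Psi$ and any stability condition,
\begin{equation}\label{eq:delta}
\delta(\Psi G)\lesssim\delta(G),\qquad m(G)\lesssim\delta(G),\qquad \|G\|\lesssim\delta(G).
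\end{equation}
We shall need stability conditions for which the middle inequality can be reversed.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{LLL}}]\label{thm:LLL}
For every projective scheme $X$ there is a stability condition $\theta$ on $D(X)$, with respect to a quotient of $\Knum(X)$, such that the skyscraper sheaves of closed points are stable of phase $1$, and such that $\dim\Hom(A,E)\lesssim m_\theta(E)$ for each fixed perfect complex $A$.
\end{theorem}

\begin{corollary}\label{cor:LLL}
Let $X$ be a Gorenstein projective variety, and let $\theta$ be as above.
\begin{enumerate}
\item $\theta$ is numerical.
\item Fix $n$. Every $E$ in the heart of $\theta$ admits a morphism $E'\to E$ with cone in $D^{\le-n}(X)$, where $E'$ is an iterated extension of $\lesssim m_\theta(E)$ shifts of line bundles from a fixed finite set.
\item If $X$ is smooth, then $\delta(E)\lesssim m_\theta(E)$ for all $E\in D(X)$.
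\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:amplitude} gives $\sum_p\dim\Hom^p(A,E)\lesssim m_\theta(E)$. This implies (i), as observed in \cite{Cheng}. For (ii), resolve the diagonal by finite sums of line bundles $\cO(-a)\boxtimes\cO(-a)$, and apply to $E$ the integral functor of a long initial segment of the resolution. If $X$ is smooth and $n\gg0$, the map from $E$ to the cone vanishes, so $E$ is a summand of $E'$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:heart}
Let $F\colon\cD\to\cC$ be an exact functor, and let $\cA$ be the heart of a bounded t-structure on $\cD$. Suppose that $F$ is bijective on $\Hom^p(V,V')$ for $V,V'\in\cA$ and $p\le1$. Then $F\cA\cong\cA$ is the heart of a bounded t-structure on the triangulated subcategory $\cR$ generated by $F\cD$. In particular, a stability condition on $\cD$ with heart $\cA$ induces one on $\cR$.
\end{lemma}
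\begin{proof}
The category $F\cA$ is an admissible abelian subcategory that is closed under extensions, so \cite[Proposition~1.3.13]{BBD} applies. A stability condition is determined by its heart and its stability function \cite[Proposition~5.3]{Bri07}.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $\cC=\langle\cD_1,\dots,\cD_s\rangle$ be a semiorthogonal decomposition of a geometric category, and let $\cA_i$ be the heart of a bounded t-structure on $\cD_i$. For even integers $0=n_1\ll\dots\ll n_s$, the direct sum $\bigoplus\cA_i[-n_i]$ is the heart of a bounded t-structure on $\cC$. If the $\cA_i$ are hearts of numerical stability conditions, we obtain a numerical stability condition on $\cC$ whose semistable objects are the direct sums of semistable objects of equal phase.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:amplitude}, we may apply Lemma~\ref{lem:heart} to $\bigoplus\cD_i\to\cC$. Moreover $\Knum(\cC)=\bigoplus\Knum(\cD_i)$.
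\end{proof}

\subsection{Approximate stability conditions}
The next result is a form of Bridgeland's deformation argument \cite[\S7]{Bri07}. We include a proof because our initial slicing has no compatible central charge.

\begin{proposition}\label{prop:correct}
Let $\cP$ be a slicing of a geometric category $\cC$, let $Z\colon\Knum(\cC)\to\CC$ be additive, and let $0<\eta\le1/20$. Suppose that every nonzero $G\in\cP(\phi)$ satisfies
\[
Z(G)\in\RR_{>0}e^{i\pi\psi}\ \text{ with }|\psi-\phi|<\eta,\qquad\text{and}\qquad\|G\|\lesssim|Z(G)|.
\]
Put $I_a=(a-\eta,a+\eta)$ and $f_a=\Im(e^{-i\pi a}Z)$. Let $\cP'(a)$ consist of those $G\in\cP(I_a)$ such that $f_a(G)=0$, and $f_a(G')\le0$ for every triangle $G'\to G\to G''$ in $\cP(I_a)$. Then $(Z,\cP')$ is a numerical stability condition.
\end{proposition}
\begin{proof}
The support property follows from $\cP'(a)\subseteq\cP(I_a)$. We check that $\cP'$ is a slicing.

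\smallskip
\noindent\textsc{Step 1}: Let $\cH=\cP((b,b+1])$ with $\overline{I_a}\subset(b,b+1)$. On nonzero $\cP$-semistable objects of $\cH$, the function $f_a$ is positive in phases $\ge a+\eta$ and negative in phases $\le a-\eta$. Given $G'\subseteq G$ in $\cH$, first replace $G'$ by its part of phases $>a-\eta$, and then by the preimage of the part of $G/G'$ of phases $\ge a+\eta$. The result satisfies
\begin{equation}\label{eq:saturated}
G'\in\cP(>a-\eta),\qquad G/G'\in\cP(<a+\eta),
\end{equation}
and each replacement strictly increases $f_a(G')$ unless it does nothing. Hence $G\in\cH$ lies in $\cP'(a)$ if and only if $f_a(G)=0$ and $f_a\le0$ on all subobjects of $G$. For the `if' direction, note that $0$ and $G$ both maximise $f_a$, so both satisfy \eqref{eq:saturated}.

\smallskip
\noindent\textsc{Step 2}: We have $\Hom(\cP'(a_1),\cP'(a_2))=0$ for $a_1>a_2$. This is clear if $a_1-a_2\ge2\eta$. Otherwise we use one heart $\cH$ for both. The image $J$ of a morphism lies in $\cP(I_{a_1}\cap I_{a_2})$ and satisfies $f_{a_2}(J)\le0\le f_{a_1}(J)$. If $J\ne0$, the phase of $Z(J)$ is at least $a_1$ and at most $a_2$, which is absurd.

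\smallskip
\noindent\textsc{Step 3}: Every $G\in\cP((c-2\eta,c+2\eta))$ has an HN filtration. Take $\cH$ centred at $c$, and let $|a-c|\le3\eta$. If $G'$ satisfies \eqref{eq:saturated}, then $G'$ and $G/G'$ lie in $\cP((c-4\eta,c+4\eta))$, where $\|\cdot\|\lesssim\Re(e^{-i\pi c}Z)$. So the classes of all such $G'$ form a finite set, and $f_a$ attains a maximum on the subobjects of $G$.

The maximisers are closed under sums and intersections. By Step~1, the quotient of two nested maximisers lies in $\cP'(a)$. Hence there are a smallest and a largest maximiser, characterised by minimising and maximising $\Re(e^{-i\pi a}Z)$. By finiteness, the smallest is the only maximiser of $f_{a'}$ for $a'$ slightly larger than $a$, and the largest is the only one for $a'$ slightly smaller. As $a$ decreases from $c+3\eta$ to $c-3\eta$, the maximisers therefore grow from $0$ to $G$ in finitely many jumps. This is the required filtration.

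\smallskip
\noindent\textsc{Step 4}: Let $G$ be arbitrary, with $\cP$-truncations $G_{>c}$. Suppose that $G_{>c}$ has an HN filtration, as is trivially the case for $c\gg0$. Its phases exceed $c-\eta$. Let $G_1$ be its part of phases $\ge c+\eta$. The cone of $G_1\to G_{>c-\eta}$ lies in $\cP((c-2\eta,c+2\eta))$ and receives no nonzero map from $\cP'(a)$ for $a\ge c+\eta$. By Step~3, the filtration of $G_1$ extends to an HN filtration of $G_{>c-\eta}$. We conclude by induction.
\end{proof}

\subsection{Gluing t-structures and slicings}\label{sec:tgluing}
For the rest of this section, $F\colon\cD\to\cC$ is a functor between geometric categories, with left adjoint $F^*$ and right adjoint $F^!$. We fix a bounded t-structure on $\cD$ with heart $\cA$, and we assume that
\begin{equation}\label{eq:compatible}
\Hom^p(V,V')\longrightarrow\Hom^p(FV,FV')\quad\text{is bijective for }V,V'\in\cA\text{ and }p\le2.
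\end{equation}
Let $\cR$ be as in Lemma~\ref{lem:heart}, and let $j\colon\cC\to\cQ$ be a Verdier localisation with kernel $\cR$. Define
\[
\TT_+G=\cone(FF^!G\to G),\qquad\TT_-G=\fib(G\to FF^*G).
\]
The natural maps $\TT_-^nG\to G\to\TT_+^nG$ have cones in $\cR$.

\begin{lemma}\label{lem:twist}
If $F^!G\in\cD^{\ge a}$, then $F^!\TT_+G\in\cD^{\ge a+1}$. If $F^*G\in\cD^{\le b}$, then $F^*\TT_-G\in\cD^{\le b-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:compatible}, the cone $\Theta$ of the unit $\mathrm{id}\to F^!F$ maps $\cA$ into $\cD^{\ge2}$. The unit splits $F^!FF^!G\to F^!G$, so $F^!\TT_+G\cong\Theta F^!G[1]$. The second claim is dual.
\end{proof}

In the next lemma we write a t-structure as the pair $(\cU,\cV)$ of its parts in degrees $\le0$ and $\ge1$.

\begin{lemma}\label{lem:tglue}
Let $(\cU_\cR,\cV_\cR)$ be a t-structure on $\cR$ lying between two shifts of the one with heart $F\cA$, and let $(\cU_\cQ,\cV_\cQ)$ be a bounded t-structure on $\cQ$.
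\begin{enumerate}
\item Suppose that $\Hom(\cU_\cR,B)=0$. The map $\Hom(A,B)\to\Hom(jA,jB)$ is injective if $\Hom(A,\cV_\cR)=0$, and bijective if $\Hom(A,\cV_\cR[1])=0$.
\item There is a bounded t-structure on $\cC$ given by
\[
\cU=\{G\mid jG\in\cU_\cQ,\ \Hom(G,\cV_\cR)=0\},\qquad
\cV=\{G\mid jG\in\cV_\cQ,\ \Hom(\cU_\cR,G)=0\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $R\in\cR$, let $R_\cU\to R\to R_\cV$ be its truncation triangle.

(i) A map $A\to B$ killed by $j$ factors through some $R\in\cR$, hence through $R_\cU$, so it vanishes. For surjectivity, represent a map $jA\to jB$ by $f\colon A\to B'$ and a triangle $B\to B'\to R$ with $R\in\cR$. Let $R_1\to R$ be the truncation in $\cU_\cR[1]$. The map $A\to R$ factors through some $g\colon A\to R_1$. Since $\Hom(R_1,B[1])=0$, the map $R_1\to R$ lifts to $h\colon R_1\to B'$. Then $f-hg$ lifts to $B$, and $j(f-hg)=j(f)$.

(ii) Orthogonality follows from (i). Given $G$, choose $G\to G''$ lifting the truncation map of $jG$ to $\cV_\cQ$. In the triangle $R\to G''\to\TT_+^nG''$, the last term lies in $\cV$ for $n\gg0$ by Lemma~\ref{lem:twist}. Replacing $G''$ by the cone of $R_\cU\to G''$, we may assume that $G''\in\cV$. The dual construction, applied to $G'=\fib(G\to G'')$, gives $G_1\to G'$ with $G_1\in\cU$ and cone in $\cV_\cR\subseteq\cV$. So the cone of $G_1\to G$ lies in $\cV$. The t-structure is bounded because $jG$, $F^*G$ and $F^!G$ are bounded.
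\end{proof}

Now let $\sigma$ be a stability condition on $\cD$ with heart $\cA$, which we also regard as one on $\cR$. Let $\theta$ be a stability condition on $\cQ$.

\begin{corollary}\label{cor:slicing}
The following categories form a slicing of $\cC$ whose restriction to $\cR$ is $\cP_\sigma$:
\[
\cP(\phi)=\{G\mid jG\in\cP_\theta(\phi),\ F^*G\in\cP_\sigma(\ge\phi),\ F^!G\in\cP_\sigma(\le\phi)\}.
\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:tglue} glues the t-structures $(\cP(>\phi),\cP(\le\phi))$ and $(\cP(\ge\phi),\cP(<\phi))$ of $\sigma$ and $\theta$ to nested t-structures on $\cC$. This gives the Hom-vanishing. Truncate $G$ by both t-structures at each of the finitely many HN phases of $jG$. Each resulting piece lies either in some $\cP(\phi)$, or in $\cR$ with $\sigma$-phases strictly between the neighbouring cuts. Refine the latter pieces by their HN filtrations.
\end{proof}

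\subsection{The gluing theorem}
The objects of $\cP(\phi)$ with a given image in $\cQ$ can have infinitely many classes. The following estimate will show that their central charges can escape to infinity only in the direction $e^{i\pi\phi}$.

\begin{lemma}\label{lem:strip}
Let $R'\to R\to R''$ be a triangle in $\cR$ with $R'\in\cP_\sigma(\ge\phi)$ and $R''\in\cP_\sigma(\le\phi+1)$. Then $|Z_\sigma(R')-e^{i\pi\phi}m_\sigma(R')|\le6\,m_\sigma(R)$.
\end{lemma}
\begin{proof}
We may assume that $\phi=0$. Taking cohomology in $\cP_\sigma((0,1])$, we have $H^i(R')\cong H^i(R)$ for $i<0$ and $H^0(R')\subseteq H^0(R)$. An HN factor of $R'$ of phase $\psi$ and mass $m$ contributes at most $m|e^{i\pi\psi}-1|$ to the left side. The factors with $\psi>1$ therefore contribute at most $2m_\sigma(R)$. For $0\le\psi\le1$ we have
\[
|e^{i\pi\psi}-1|\le2\sin\pi\psi+2\max(0,-\cos\pi\psi).
\]
The HN polygon of $H^0(R)$ shows that each of its subobjects $B$ satisfies $\Im Z_\sigma(B)\le m_\sigma(R)$ and $-\Re Z_\sigma(B)\le m_\sigma(R)$. Apply the first bound to $H^0(R')$, and the second to its part of phases $>1/2$.
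\end{proof}

\begin{theorem}\label{thm:gluing}
In the above situation, assume that:
\begin{itemize}
\item[\textup{(a)}] $\sigma$ is a stability condition with respect to the map $V\mapsto[FV]\in\Knum(\cC)$; write $Z_\sigma=Z'\circ F$ with $Z'\colon\Knum(\cC)\to\CC$;
\item[\textup{(b)}] $Z''=Z_\theta\circ j$ factors through $\Knum(\cC)$;
\item[\textup{(c)}] the $\theta$-semistable objects $E$ of phase in $(0,1]$ have lifts $\tilde E\in\cC$ that form a set of bounded amplitude and satisfy $\delta(\tilde E)\lesssim m_\theta(E)$.
\end{itemize}
Fix $\mu>0$. For $t\gg0$ there is a numerical stability condition $\Sigma$ on $\cC$ with central charge $Z'+tZ''$ and the following properties.
\begin{enumerate}
\item $F$ preserves semistability, stability and phases. Every $\Sigma$-semistable $G$ with $Z''(G)=0$ is the image of a $\sigma$-semistable object.
\item Suppose that $jG$ is $\theta$-stable of phase $1$ and mass at most $\mu$, that $Z'(G)$ is real, that $F^*G\in\cP_\sigma(>1)$, and that $F^!G\in\cP_\sigma(<1)$. Then $G$ is $\Sigma$-stable of phase $1$.
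\end{enumerate}
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:correct} to the slicing of Corollary~\ref{cor:slicing}. Let $G\in\cP(\phi)$ with $\phi\in(0,1]$, and put $E=jG$; if $E=0$, take $\tilde E=0$. By (c) and Lemma~\ref{lem:twist}, there is an $n$, independent of $G$, such that $E_-=\TT_-^n\tilde E$ and $E_+=\TT_+^n\tilde E$ satisfy
\[
F^*E_-\in\cP_\sigma(>2),\qquad F^!E_+\in\cP_\sigma(\le-1).
\]
The cone $R$ of $E_-\to E_+$ is an iterated extension of $2n$ objects $F\Psi_k\tilde E$, for fixed functors $\Psi_k\colon\cC\to\cD$. By \eqref{eq:delta} and (c),
\[
m_\sigma(R)+\|E_-\|\lesssim m_\theta(E).
\]
By Lemma~\ref{lem:tglue}(i), the map $E_-\to E_+$ factors as $E_-\to G\to E_+$, where both maps lift the identity of $E$. Their cones lie in $\cR$ and fit into a triangle $R'\to R\to R''$. As $R'$ is an extension of $G$ and $E_-[1]$, it lies in $\cP_\sigma(\ge\phi)$. As $R''$ is an extension of $E_+$ and $G[1]$, it lies in $\cP_\sigma(\le\phi+1)$. Since $[G]=[E_-]+[R']$, Lemma~\ref{lem:strip} and (a) give
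\[
\bigl|(Z'+tZ'')(G)-e^{i\pi\phi}\bigl(t\,m_\theta(E)+m_\sigma(R')\bigr)\bigr|\lesssim m_\theta(E),\qquad
\|G\|\lesssim m_\theta(E)+m_\sigma(R'),
\]
with constants independent of $t$. So for any given $\eta$, Proposition~\ref{prop:correct} applies when $t\gg0$ and produces $\Sigma$.

Consider a triangle $G'\to G\to G''$ in $\cP(I_a)$. If $G\in\cR$, then $jG'\cong jG''[-1]$, so both vanish for reasons of phase. Thus the (semi)stability of $G$ is tested inside $\cR$, where it agrees with that for $\sigma$. If $G$ is $\Sigma$-semistable of phase $a$, then $jG\in\cP_\theta(I_a)$, so $Z''(G)=0$ forces $G\in\cR$. This proves (i).

For (ii), consider such a triangle with $a=1$ and $G',G''\ne0$. The HN factors of $jG'$ and $jG''$ have mass at most $2\mu$, so their central charges lie in a finite set depending only on $\mu$. If $\eta$ was chosen small enough, they all have phase $1$. As $jG$ is stable, $G'$ or $G''$ lies in $\cR$. In the first case, $F^!G\in\cP_\sigma(<1)$ shows that $G'$ has phases $<1$. In the second, $G''$ has phases $>1$. In both cases $f_1(G')<0=f_1(G)$, so $G$ is stable.
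\end{proof}

\section{Embedding into numerical stability conditions}
The goal of this section is to prove Theorem~\ref{thm:embedding}. Throughout, $W$ is a smooth projective variety.

\subsection{Realising glued categories}
Given a functor $\rho\colon\cC_1\to\cC_2$ of geometric categories, their \emph{gluing} is the category $\cC$ of triples $(G,K,\alpha\colon K\to\rho G)$ with $G\in\cC_1$ and $K\in\cC_2$, formed at the dg level. For two triples $A$ and $A'$ there is a triangle
\begin{equation}\label{eq:homs}
\RHom(K,\fib\alpha')\longrightarrow\RHom(A,A')\longrightarrow\RHom(G,G').
\end{equation}
Thus $\cC=\langle\cC_2,\cC_1\rangle$, with gluing bimodule $\RHom(K,\rho G[-1])$. This bimodule determines $\cC$ \cite[Proposition~4.10]{KL}.

We call a category \emph{complemented} in a smooth projective variety $X$ if it is a component of a semiorthogonal decomposition of $D(X)$ whose other components are derived categories of smooth projective varieties. By mutating, we may assume that it is the first component.

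\begin{lemma}\label{lem:realise}
Let $\cC_1$ be complemented in $X_1$, and let $P=\PP^r$ with $r\ge0$. The gluing along any functor $\rho\colon\cC_1\to D(P)$ is complemented in a smooth projective rational variety.
\end{lemma}
\begin{proof}
Extend $\rho[-1]$ to $D(X_1)$, and represent its kernel by a bounded complex of vector bundles on $X_1\times P$ with last term $\mathcal K^b$. Pull the complex back to the product with $\PP^1$, and take the cone of the map given by the surjection $\mathcal K^b\boxtimes\cO(-1)^{\oplus2}\to\mathcal K^b\boxtimes\cO$. This leaves the pushforward unchanged, and shortens the complex up to quasi-isomorphism if it had at least two terms. Repeat until one vector bundle remains, and projectivise it. We obtain a tower of projective bundles $(h,g)\colon Z\to X_1\times P$ and a shifted line bundle $L$ on $Z$ whose pushforward is the kernel. Hence
\[
\RHom(g^*K,h^*G\otimes L)=\RHom(K,\rho G[-1]).
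\]
Embed $Z$ in $P\times\PP^n$ over $P$, with codimension at least two, and let $X$ be the blow-up. By the blow-up formula, $D(X)$ has a semiorthogonal decomposition into $D(P\times\PP^n)$ and copies of $D(Z)$, where the first two components have gluing bimodule $\RHom((-)|_Z,-)$. By the projective bundle formula, these two components decompose into copies of $D(P)$ and of $D(X_1)$, among them the pullback of $D(P)$ and $h^*D(X_1)\otimes L$. So $D(P)$ and $h^*\cC_1\otimes L$ generate the required gluing, and it is complemented in $X$.
\end{proof}

\subsection{The nodal cubic}
Let $\nu\colon\PP^1\to\bar C$ be the normalisation of a nodal plane cubic, and let $c_\pm$ be the preimages of the node. Put $\tilde\cO=\nu_*\cO_{\PP^1}$, and let $\mathcal I$ be the ideal of the node. Following \cite{BD}, let $\cB_0$ be the bounded derived category of coherent left modules over
\[
\mathscr A=\begin{pmatrix}\tilde\cO&\mathcal I\\ \tilde\cO&\cO_{\bar C}\end{pmatrix}.
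\]
The two diagonal idempotents define exact functors $\tilde\jmath\colon\cB_0\to D(\PP^1)$ and $j\colon\cB_0\to D(\bar C)$. Tensoring with the first column gives a fully faithful left adjoint $\iota$ of $\tilde\jmath$. Tensoring with the second gives a left adjoint $j_!$ of $j$ on perfect complexes, with $jj_!=\mathrm{id}$.

At the node there are three simple modules. Two of them, $\sS_\pm$, are killed by $j$, and the third, $\sS_0$, is killed by $\tilde\jmath$. After completion the first column splits as $\Pi_+\oplus\Pi_-$. Writing $\Pi_0$ for the second, we have minimal projective resolutions
\[
0\to\Pi_\mp\to\Pi_0\to\Pi_\pm\to\sS_\pm\to0,\qquad0\to\Pi_+\oplus\Pi_-\to\Pi_0\to\sS_0\to0.
\]
So the three simple modules are exceptional, and
\begin{equation}\label{eq:simples}
\RHom(\sS_\pm,\sS_\mp)=\CC[-2],\qquad\RHom(\sS_\pm,\sS_0)=\RHom(\sS_0,\sS_\pm)=\CC[-1].
\end{equation}
Moreover $\cB_0=\langle\sS_0,\iota D(\PP^1)\rangle$, and there are exact sequences $0\to\sS_0\to\iota\cO_{c_\pm}\to\sS_\pm\to0$.

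Let $\LL\colon\cB_0\to\cC_0=\sS_+^\perp$ be the left mutation, and put
\[
\sO=\LL\sS_-,\qquad\sT=\LL\sS_0\cong\iota\cO_{c_+},\qquad\sP_c=\LL\iota\cO_c\quad(c\in\PP^1).
\]
From \eqref{eq:simples} we find
\begin{equation}\label{eq:OT}
\RHom(\sO,\sO)=\CC\oplus\CC[-3],\qquad\Hom^p(\sO,\sT)=\Hom^p(\sT,\sO)=0\ \text{ for }p\ne1,2.
\end{equation}
We have $\sP_{c_+}\cong\sT$, and there is a triangle $\sT\to\sP_{c_-}\to\sO$. All points of $\PP^1$ have the same class, so
\begin{equation}\label{eq:zero}
[\sO]=0\in K(\cC_0).
\end{equation}

\begin{lemma}\label{lem:beta}
For every $N\ge1$ there is an object $\sU$, in the triangulated category generated by $\sO$, such that $\beta=\RHom(\sU,-)$ satisfies $\beta\sO=\CC[N]\oplus\CC[-N-1]$.
\end{lemma}
\begin{proof}
Put $\sU_1=\sO$. If $\RHom(\sU_n,\sO)=\CC\oplus\CC[-2n-1]$, let $\sU_{n+1}$ be the fibre of a nonzero map $\sU_n\to\sO[2n+1]$. By \eqref{eq:OT} it satisfies the same formula with $n+1$ in place of $n$. Take $\sU=\sU_N[-N]$.
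\end{proof}

Now let $\cB$ be the bounded derived category of coherent $\cO_W\boxtimes\mathscr A$-modules, and put $\cC_1=(D(W)\boxtimes\sS_+)^\perp$. We keep the notation $j,\tilde\jmath,j_!,\iota,\LL,\beta$ for the relative functors over $W$. By Lemma~\ref{lem:realise}, the category $\cB_0$ is complemented in some $X_0$. By base change \cite{Kuz}, both $\cB$ and $\cC_1$ are complemented in $W\times X_0$.

On modules, $j$ is a Serre quotient functor with kernel $\Coh(W)\boxtimes\sS_+\oplus\Coh(W)\boxtimes\sS_-$. Hence $j\colon\cB\to D(W\times\bar C)$ is a Verdier localisation \cite[Theorem~3.2]{Miyachi}. Since $\LL$ identifies $\cC_1$ with $\cB/(D(W)\boxtimes\sS_+)$, the restriction $j\colon\cC_1\to D(W\times\bar C)$ is a Verdier localisation whose kernel is generated by $D(W)\boxtimes\sO$.

\subsection{Lifts of bounded complexity}
Let $\theta$ and $\theta_W$ be stability conditions on $D(W\times\bar C)$ and $D(W)$ as in Theorem~\ref{thm:LLL}.

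\begin{proposition}\label{prop:lift}
The objects $E$ in the heart of $\theta$ have lifts $\tilde E\in\cC_1$ that form a set of bounded amplitude and satisfy $\delta(\tilde E)\lesssim m_\theta(E)$.
\end{proposition}
\begin{proof}
It suffices to find such lifts in $\cB$ and apply $\LL$. Write $p$ for the projections to $W$, and define functors $\cB\to D(W)$ by
\[
f_1=p_*\tilde\jmath,\qquad f_2=p_*\bigl(\tilde\jmath(-)\otimes\cO_{\PP^1}(-1)\bigr),\qquad f_3=p_*j.
\]
For $G\in\cB$, the object $\tilde\jmath G$ is the cone of a map $f_2G\boxtimes\cO(-1)\to f_1G\boxtimes\cO$. The cone of $\iota\tilde\jmath G\to G$ is $\cone(f_1G\to f_3G)\boxtimes\sS_0$. By Corollary~\ref{cor:LLL}(iii),
\begin{equation}\label{eq:three}
\delta(G)\lesssim\textstyle\sum_km_{\theta_W}(f_kG).
\end{equation}
By \eqref{eq:simples} and Lemma~\ref{lem:heart}, the heart $\cA_W$ of $\theta_W$ induces a t-structure on $\ker j\subset\cB$ with heart $\cA_W\boxtimes\sS_+\oplus\cA_W\boxtimes\sS_-$. Each $f_k$ sends $V\boxtimes\sS_\pm$ to $V$ or to $0$. So it is t-exact on $\ker j$, when $D(W)$ carries the t-structure with heart $\cA_W$.

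Choose $c$ such that the hearts of $\theta$ and $\theta_W$ lie in standard degrees $[-c,c]$, and fix $b\gg c$. Corollary~\ref{cor:LLL}(ii) gives a perfect complex $E'$ with $\tau^{\ge-2b}E'\cong E$ such that $B=j_!E'$ satisfies $\delta(B)\lesssim m_\theta(E)$. Here $\tau$ denotes standard truncation. As $j$ is exact, $J=\tau^{\le-c-1}\tau^{\ge-2b}B$ lies in $\ker j$. Let $J'\to J\to J''$ be its truncation into degrees $\le-b$ and $>-b$ for the above t-structure on $\ker j$, and put
\[
G=\cone(J'\to\tau^{\ge-2b}B).
\]
Then $jG\cong E$. The object $G$ is an extension of $J''$ and $\tau^{\ge-c}B$, so it has bounded amplitude. The fibre $G'$ of $B\to G$ is an extension of $\tau^{<-2b}B$ and $J'$. Since $b\gg c$, the triangle $f_kG'\to f_kB\to f_kG$ is the truncation of $f_kB$ into $\cA_W$-degrees $\le-b$ and $>-b$. Therefore
\[
m_{\theta_W}(f_kG)\le m_{\theta_W}(f_kB)\lesssim\delta(B)\lesssim m_\theta(E),
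\]
and \eqref{eq:three} completes the proof.
\end{proof}

\subsection{The construction}\label{sec:construction}
The input consists of:
\begin{itemize}
\item a projective space $P$ with a numerical stability condition $\sigma_P$;
\item a functor $e\colon D(W)\to D(P)$;
\item a stability condition $\sigma$ on $D(W)$ with respect to $V\mapsto[eV]\in\Knum(P)$, such that $Z_\sigma=Z_{\sigma_P}\circ e$.
\end{itemize}
Take $N$ large and even, and $\beta$ as in Lemma~\ref{lem:beta}. Let $\cC=\langle D(P),\cC_1\rangle$ be the gluing along $\rho=e\circ\beta$. Since $\rho(V\boxtimes\sO)=eV[N]\oplus eV[-N-1]$, we may define $\Phi\colon D(W)\to\cC$ by
\[
\Phi V=\bigl(V\boxtimes\sO,\ eV[N],\ \text{the inclusion of the first summand}\bigr).
\]
Let $F\colon D(W)\oplus D(P)\to\cC$ be the sum of $\Phi$ and the inclusion of $D(P)$. We check the hypotheses of Theorem~\ref{thm:gluing} for $\sigma\oplus\sigma_P$ and $\theta$.

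By \eqref{eq:homs}, we have
\[
\RHom(\Phi V,K)=\RHom(eV,K)[-N],\qquad\RHom(K,\Phi V)=\RHom(K,eV)[-N-2].
\]
Also $\RHom(\Phi V,\Phi V')$ maps to $\RHom(V,V')\otimes(\CC\oplus\CC[-3])$ with fibre $\RHom(eV,eV')[-2N-2]$. By Lemma~\ref{lem:amplitude}, condition \eqref{eq:compatible} therefore holds for any given heart once $N\gg0$.

The functor $j\colon\cC\to\cC_1\to D(W\times\bar C)$ is a Verdier localisation whose kernel is generated by the image of $F$. By \eqref{eq:zero},
\begin{equation}\label{eq:class}
[F(V,K)]=[eV]+[K]\in\Knum(P)\subseteq\Knum(\cC).
\end{equation}
So (a) holds with $Z'(G,K,\alpha)=Z_{\sigma_P}(K)$. Hypothesis (b) holds because $\chi(A,jG)=\chi(j_!A,G)$ for perfect $A$, and (c) is Proposition~\ref{prop:lift}. Taking $\mu$ to be the $\theta$-mass of a skyscraper sheaf, we obtain a numerical stability condition $\Sigma$ on $\cC$.

Finally, Lemma~\ref{lem:realise} gives a smooth projective rational variety $X$ with
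\begin{equation}\label{eq:X}
D(X)=\langle\cC,D(Z_1),\dots,D(Z_s)\rangle.
\end{equation}
We extend $\Sigma$ to a numerical stability condition on $D(X)$ by Corollaries~\ref{cor:LLL}(i) and~\ref{cor:sum}. A semistable object whose class lies in $\Knum(\cC)$ then lies in $\cC$.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Choose $A_0,\dots,A_r\in D(W)$ such that the functions $\chi(A_k,-)$ form a basis of $\Hom(\Lambda,\QQ)$, and write $Z_\sigma=\sum z_k\chi(A_k,-)$. For a general choice each $z_k$ is nonzero, and it is not real if $\Im Z_\sigma\ne0$. Put $P=\PP^r$ and
\[
eV=\textstyle\bigoplus_k\RHom(A_k,V)\otimes\cO(k).
\]
Corollary~\ref{cor:sum} gives $\sigma_P$ with $Z_{\sigma_P}(\cO(k))=z_k$, whose semistable objects are sums of shifts of the $\cO(k)$. The construction above applies. Statements (i) and (ii) are Theorem~\ref{thm:gluing}(i) and \eqref{eq:compatible}. By Theorem~\ref{thm:gluing}(i), an object as in (iii) is $F(V',K)$ with $V'$ and $K$ semistable of phase $1$. Then $K=0$ by the choice of the $z_k$, and \eqref{eq:class} gives $[eV']=[eV]$.
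\end{proof}

\section{The divisor classes of families}
In this section we prove Theorems~\ref{thm:positivity} and~\ref{thm:converse}.

\subsection{Positivity}\label{sec:positivity}
Here the ground field is algebraically closed of any characteristic.

\begin{lemma}\label{lem:rank}
For every separated scheme $Y$ of finite type, $\Knum_c(Y)$ has finite rank.
\end{lemma}
\begin{proof}
By \cite[Theorem~4.1]{dJ} there is a proper surjection $Y'\to Y$ with $Y'$ open in a smooth projective scheme. The first half of the proof of \cite[Lemma~5.1.1]{BCZ} shows that $\Knum_c(Y')$ has finite rank. Each proper subvariety of $Y$ is the image of a proper subvariety of $Y'$ of the same dimension. By induction on the dimension, pushforward $\Knum_c(Y')_\QQ\to\Knum_c(Y)_\QQ$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
We may assume that the fibres have phase $1$ and that $Z_\sigma(\vv)=-1$. We omit the subscript $\sigma$.

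(i) The fibre of the support of $\cE$ over a closed point $s$ is proper. By \cite[Tag 0CT9]{stacks}, over some connected \'etale neighbourhood $U$ of $s$, the support is the disjoint union of two closed subsets, one proper over $U$ and one that misses this fibre. Write $\cE_U=\cE'\oplus\cE''$ accordingly. The complex $\cE'$ is $U$-perfect with proper support over $U$, so the numerical class of its fibres is constant, equal to $\vv$. Each fibre of $\cE''$ then lies in $\cP(1)$ and has class zero, so $\cE''=0$. Thus the support is proper over $S$. By Lemma~\ref{lem:rank} and \cite[Lemma~6.1.5]{BCZ}, formula \eqref{eq:ell} defines a class $\ell\in N^1(S)$.

(ii) Replacing $C$ by its normalisation, or $\cO_C$ by another line bundle, changes $[\Phi_\cE(\cO_C)]$ by a multiple of $\vv$. So we may assume that $S=C$ is smooth and projective, and then $\ell\cdot C=\Im Z(\Phi_\cE L)$ for every $L\in\Pic C$.

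Let $L'$ be very ample. Each nonzero section of $L'$ gives a map $\Phi_\cE L\to\Phi_\cE(L\otimes L')$ with cone in $\cP(1)$. For $A\in\cP(>1)$, it induces an isomorphism between the finite-dimensional spaces $\Hom(A,\Phi_\cE L)$ and $\Hom(A,\Phi_\cE(L\otimes L'))$. A pencil of square matrices of positive size has a singular member, so these spaces vanish. Dually, $\Hom(\Phi_\cE L,\cP(<0))=0$. Hence $\Phi_\cE L\in\cP([0,1])$, and $\ell\cdot C\ge0$.

Suppose that $\ell\cdot C=0$. Then $\Phi_\cE L$ has only the phases $0$ and $1$, so it has a class $\kappa(L)$ in $K(\cP(1))$, the free abelian group on the stable objects of phase $1$. The long exact sequence gives $\kappa(L(c))-\kappa(L)=[\cE_c]$. So the homomorphism $\sum n_cc\mapsto\sum n_c[\cE_c]$ factors through $\Pic C$. It vanishes on the divisible group $\Pic^0C$, which says that all fibres are S-equivalent.

Conversely, suppose that infinitely many fibres are S-equivalent. We show that $\Im Z(\Phi_\cE\cO_C)=0$ by induction on their length, allowing $\cE=0$ as the base case. Some stable $T\in\cP(1)$ has a nonzero map to infinitely many $\cE_c$. Let $B$ be the pushforward of $\mathbf R\mathcal Hom(T\boxtimes\cO_C,\cE)$ to $C$. It has coherent cohomology, and its derived fibres $\RHom(T,\cE_c)$ lie in degrees $\ge0$. Hence $B\in D^{\ge0}$, and $H^0(B)$ is a vector bundle whose fibres inject into $\Hom(T,\cE_c)$, bijectively for all but finitely many $c$. In particular it is nonzero. A line subbundle $L\subseteq H^0(B)$ gives a map $T\boxtimes L\to\cE$ that is injective in $\cP(1)$ on every fibre. The induction hypothesis applies to its cone, and $Z(T\otimes\mathbf R\Gamma(L))$ is real.

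(iii) The stable factors of the fibres have finitely many classes, which span a rational subspace $\Lambda_0$ of $\Knum_c(Y)_\RR$. Deform $\sigma$, keeping $\Re Z$ fixed and moving $\Im Z$ in $\Lambda_0^\perp$. By the deformation theorem and local finiteness of walls \cite[\S5.2]{BCZ}, all these factors remain stable of phase $1$ under small deformations. Write $\Im Z$ as a convex combination of nearby rational points of $\Lambda_0^\perp$. Each has the form $\frac1n\chi(A,-)$ with $A$ perfect and $\chi(A,\vv)=0$. By Riemann--Roch, the corresponding class on $S$ is $\frac1n$ times the determinant of the pushforward of $\cE\otimes A^\vee$. By (ii), it is nef and has degree zero on the same curves as $\ell$.
\end{proof}

\subsection{The converse for surfaces}
On Mumford's surface, and up to the coefficient of the rank, the following stability condition is that of \cite[Theorem~1.1]{ZLi}. The proof is the same.

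\begin{lemma}\label{lem:surface}
Let $H$ be a strictly nef divisor on a smooth projective surface $W$. Then
\[
Z=-\ch_2+2\rk+\,i\,H\cdot c_1
\]
is the central charge of a stability condition on $D(W)$ with respect to the lattice $Z(K(W))\subset\CC$. The objects of $\cP(1)$ with $Z=-1$ are the skyscraper sheaves, and they are stable.
\end{lemma}
\begin{proof}
HN filtrations and the Bogomolov inequality hold for the slope $\mu_H$ \cite[Corollary~2.27, Theorem~5.1]{GKP}. Let $\cA$ be the tilted heart of complexes $E$ such that $H^{-1}(E)$ is torsion-free with slopes $\le0$ and the torsion-free part of $H^0(E)$ has slopes $>0$. Then $\Im Z\ge0$ on $\cA$.

Suppose that $\Im Z(E)=0$. As $H$ is strictly nef, $H^0(E)$ has finite length, and $B=H^{-1}(E)$ is zero or semistable of slope $0$. The Hodge index theorem gives $c_1(B)^2\le0$, so $\ch_2(B)\le0$ by the Bogomolov inequality. Therefore
\[
-Z(E)\ge\operatorname{length}H^0(E)+2\rk B.
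\]
This shows that $Z$ is a stability function, and it proves the last assertion.

As $Z$ has discrete image, it remains to show that $\cA$ is Noetherian \cite[Proposition~B.2]{BM11}. In a chain of epimorphisms $E_1\to E_2\to\cdots$, we may assume that $\Im Z(E_n)$ and $H^0(E_n)$ are constant. The kernels then have $H^0$ of finite length, so the rank of $H^{-1}(E_n)$ does not increase, and we may assume that it is constant too. Now the $H^{-1}(E_n)$ form an ascending chain in $H^{-1}(E_1)^{\vee\vee}$, which stabilises.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{thm:positivity}. Assume (i). We first find a stability condition $\sigma$ on $D(W)$, with respect to some lattice, such that $Z_\sigma(\cO_w)=-1$, such that $\Im Z_\sigma=\ell\cdot c_1$, and such that the skyscraper sheaves are stable and are the only objects of their class in $\cP_\sigma(1)$.

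If $\ell^2=0$, the Hodge index theorem shows that $\ell$ is a positive multiple of one strictly nef divisor. We use Lemma~\ref{lem:surface} and rescale the imaginary part. If $\ell^2>0$, then $\ell$ is ample by Nakai's criterion for real classes. We use the numerical stability condition with central charge $-\int e^{-i\ell}\ch$ \cite[\S6]{MS}.

Apply Theorem~\ref{thm:embedding} and put $\vv=[\Phi\cO_w]$. The $\Sigma$-semistable objects of class $\vv$ and phase $1$ are the $\Phi\cO_w$, and they are stable and pairwise non-isomorphic. The kernel $\cE$ of $\Phi$ defines an injective morphism from $W$ to the algebraic space of simple complexes on $X$ \cite{Inaba}. Its differential is the map induced by $\Phi$ on $\Hom^1(\cO_w,\cO_w)$ \cite[Lemma~4.4]{Bri99}, which is bijective. As $W$ is smooth, the morphism is \'etale, hence an open immersion. So $W$ is the fine moduli space and $\cE$ is a universal family. Finally, $\ell_{\cE,\Sigma}\cdot C=\Im Z_\sigma(\cO_C)=\ell\cdot C$ for every curve $C$.
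\end{proof}

\section{A moduli space that is not projective}
The goal of this section is to prove Theorem~\ref{thm:nonprojective}. The relation \eqref{eq:zero} comes from moving a point of $\PP^1$ from $c_+$ to $c_-$. We perform this motion through semistable objects. Much as in Hironaka's example, it imposes a linear relation on every line bundle on the moduli space.

\subsection{Objects of finite length}
Let $W$ be the blow-up of $\PP^2$ in sixteen very general points. Let $H$ be four times the class of a line, minus the sum of the exceptional curves. Then $H^2=0$, and $H$ is strictly nef by Nagata's theorem \cite{Nagata}. Let $\sigma$ be given by Lemma~\ref{lem:surface}. Let $P=\PP^1$, and let $\sigma_P$ be slope stability, with central charge $-\chi+i\rk$.

\begin{lemma}\label{lem:e}
There are functors $e_\pm\colon D(W)\to D(P)$, whose kernels are sheaves that are finite and flat over $W$ of some degrees $d_\pm$, such that $Z_\sigma=Z_{\sigma_P}\circ e_+-Z_{\sigma_P}\circ e_-$. Let $\gamma_\pm\colon W\to\Sym^{d_\pm}P=\PP^{d_\pm}$ be the support maps, and put $D_\pm=\gamma_\pm^*\cO(1)$. Then $D_+-D_-=H$.
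\end{lemma}
\begin{proof}
The group $K(W)$ is generated by line bundles, and its Euler form is unimodular. So $\Im Z_\sigma=\chi(-\otimes\xi)$ for a class $\xi$ of rank zero. We can write $\xi$ as an integral combination of classes $[L]-[L\otimes A^{-1}]$, with $L$ a line bundle and $A$ very ample. Three sections of $A$ without a common zero are the coefficients of a binary quadratic form, which cuts out a divisor $\Gamma\subset W\times P$ that is finite and flat over $W$. The functor with kernel $L\otimes\cO_\Gamma$ sends $V$ to a complex of rank $\chi(V\otimes L)-\chi(V\otimes L\otimes A^{-1})$. Direct sums of such kernels therefore give the right imaginary part.

Since $K_W\cdot c_1/2+\ch_2$ is integral on $K(W)$, the real part of $Z_\sigma$ need only be half-integral. We therefore replace $\Re Z_\sigma$ by $2\Re Z_\sigma$ from now on. This changes neither the heart of $\sigma$ nor $\cP_\sigma(1)$. The real part can then be corrected by adding kernels $L\boxtimes\cO_x$ with $x\in P$. Finally, for both kinds of kernel, the pullback of $\cO(1)$ has degree on a curve $C$ equal to the rank of the image of $\cO_C$. Hence $(D_+-D_-)\cdot C=H\cdot C$.
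\end{proof}

The lemma, and the rest of this section, refer to $\sigma$ with its real part doubled as in the proof. We apply Section~\ref{sec:construction} to $e=e_+\oplus e_-[1]$ and obtain $\cC$, $X$ and $\Sigma$. We take $N$ so large that \eqref{eq:compatible} also holds for the standard heart $\Coh W\oplus\Coh P$. Gluing this heart with $\Coh(W\times\bar C)$ by Lemma~\ref{lem:tglue} gives a second heart on $\cC$, namely
\begin{equation}\label{eq:H}
\cH=\{G\mid jG\in\Coh(W\times\bar C),\ F^*G\in D^{\le0},\ F^!G\in D^{\ge0}\}.
\end{equation}
It is Noetherian. Indeed, in an ascending chain $G_n\subseteq G$ the sheaves $jG_n$ are constant for $n\ge n_0$, and then the quotients $G_n/G_{n_0}$ correspond to subsheaves of $H^0F^!(G/G_{n_0})$.

Let $\cC'$ be the gluing along $\rho'=(\beta,\beta[1])\colon\cC_0\to D(\mathrm{pt})^{\oplus2}$, and let $\sE_\pm\in\cC'$ be the generators of the two copies of $D(\mathrm{pt})$. There are exact functors $\Xi_w\colon\cC'\to\cC$, varying in a family over $w\in W$, given by
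\[
\Xi_w\bigl(\sG,(U_+,U_-)\bigr)=\bigl(\cO_w\boxtimes\sG,\ e_+\cO_w\otimes U_+\oplus e_-\cO_w\otimes U_-\bigr).
\]
For $\sG\in\cC_0$, put $\sG'=(\sG,\tau^{\le-1}\rho'\sG)$. Then $\Xi_w\sO'=\Phi\cO_w$ and $\Xi_w\sE_\pm=e_\pm\cO_w$. For a point $y=(w,\nu(c))$ of $W\times\bar C$, define
\[
T_y=\Xi_w\sT'\ \text{ if }c=c_\pm,\qquad T_y=\Xi_w\sP_c'=(\cO_w\boxtimes\sP_c,0)\ \text{ otherwise}.
\]

\begin{lemma}\label{lem:simples}
The objects $T_y$, $\Phi\cO_w$ and $\cO_x$, for $y\in W\times\bar C$, $w\in W$ and $x\in P$, are $\Sigma$-stable of phase $1$ and are simple objects of $\cH$.
\end{lemma}
\begin{proof}
For the last two kinds, use Theorem~\ref{thm:gluing}(i) and the fact that $F(\Coh W\oplus\Coh P)$ is a Serre subcategory of $\cH$.

Write $T_y=(\cO_w\boxtimes\sG,K,\alpha)$, so that $jT_y=\cO_y$. The components of $F^*T_y$ and $F^!T_y$ in $D(P)$ are $K$ and $\fib\alpha$. They have finite support and lie in degrees $\le-1$ and $\ge1$ respectively. In particular, $Z'(T_y)$ is real. By \eqref{eq:homs}, the components in $D(W)$ fit into triangles
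\[
\cO_w\otimes\RHom(\sG,\sO)^\vee\to\Phi^*T_y\to e^*K[N+2],\qquad
e^!(\fib\alpha)[-N]\to\Phi^!T_y\to\cO_w\otimes\RHom(\sO,\sG),
\]
where $*$ and $!$ denote left and right adjoints. The two $\RHom$ complexes vanish if $c\ne c_\pm$, and otherwise they lie in degrees $1$ and $2$ by \eqref{eq:OT}. As $N\gg0$, it follows that
\[
F^*T_y\in D^{\le-1}\cap\cP(>1),\qquad F^!T_y\in D^{\ge1}\cap\cP(<1),
\]
where $\cP$ is the slicing of $\sigma\oplus\sigma_P$. So $T_y$ is stable by Theorem~\ref{thm:gluing}(ii). It also lies in $\cH$ and has no nonzero subobject or quotient in $\ker j$, so it is simple.
\end{proof}

Let $\cF$ be the extension closure of these objects. It is a Serre subcategory of both $\cP_\Sigma(1)$ and $\cH$. We write $\sim$ for S-equivalence in $\cF$.

\begin{proposition}\label{prop:family}
There are families $Q_{w,c}$ over $W\times\PP^1$ and $R_w$ over $W$ of objects of $\cF$ such that
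\[
Q_{w,c_+}\sim R_w\oplus e_+\cO_w,\qquad Q_{w,c_-}\sim R_w\oplus\Phi\cO_w\oplus e_-\cO_w.
\]
\end{proposition}
\begin{proof}
Applying $\rho'$ to the family $\sP_c$ gives a pair $B$ of complexes on $\PP^1$. The map $\tau^{\le-1}B\to B$ defines a family $\sQ_c=(\sP_c,U_c,\alpha_c)$ in $\cC'$. As $\PP^1$ is a smooth curve, $U_c\in D^{\le-1}$ and $\fib\alpha_c\in D^{\ge0}$. For $c\ne c_\pm$ we have $\sQ_c=\sP_c'$.

By \eqref{eq:OT}, the objects $\sT$ and $\sO$ are the simple objects of a heart on the triangulated category that they generate. Glue this heart with the standard one on $D(\mathrm{pt})^{\oplus2}$. The resulting heart is defined by the conditions $U\in D^{\le0}$ and $\fib\alpha\in D^{\ge0}$, so it contains $\sQ_{c_\pm}$. It has finite length, with simple objects $\sT'$, $\sO'$ and $\sE_\pm$ \cite[Proposition~1.4.26]{BBD}. So the composition factors of $\sQ_{c_+}$ and $\sQ_{c_-}$ are
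\[
\sT'+a_+\sE_++a_-\sE_-\qquad\text{and}\qquad\sT'+\sO'+b_+\sE_++b_-\sE_-
\]
for some integers $a_\pm,b_\pm\ge0$. The two Euler characteristics of $U_c$ are independent of $c$, and those for $\sO'$ are $(1,-1)$ because $N$ is even. Hence $a_+=b_++1$ and $b_-=a_-+1$. Put $Q_{w,c}=\Xi_w\sQ_c$ and $R_w=\Xi_w(\sT'\oplus\sE_+^{\oplus b_+}\oplus\sE_-^{\oplus a_-})$.
\end{proof}

\subsection{The moduli space}
Put $\vv=2[Q_{w,c}]$, and let $\cM$ be the stack of objects of $\cF$ of class $\vv$. We use the following result.

\begin{theorem}[{\cite[Lemma 7.19, Example 7.22, Theorem 7.23]{AHH}}]\label{thm:AHH}
Let $\cH_X$ be the Noetherian heart of a bounded t-structure on $D(X)$. Suppose that, in families of perfect complexes, the condition that a fibre lie in the base change of $\cH_X$ to its residue field is open. Then every quasi-compact closed substack of the resulting algebraic stack has a proper good moduli space. Its closed points are the S-equivalence classes of objects in the substack.
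\end{theorem}

\begin{proposition}\label{prop:moduli}
The stack $\cM$ is algebraic of finite type, and it has a proper good moduli space $M$ whose closed points are the S-equivalence classes. It is open and closed in the stack of $\Sigma$-semistable objects of class $\vv$ and phase $1$.
\end{proposition}
\begin{proof}
\textsc{Step 1}: Using \eqref{eq:X} and Corollary~\ref{cor:sum}, form the Noetherian heart $\cH_X=\cH\oplus\bigoplus\Coh(Z_k)[-n_k]$. By \eqref{eq:H}, it is defined by requiring that finitely many right t-exact integral functors take values in the standard $D^{\le0}$, and finitely many left t-exact ones in $D^{\ge0}$. The same conditions define a heart over any extension field. This heart contains the base change of $\cH_X$, because base change preserves left and right t-exactness. So the two hearts agree. The conditions are open in families, and Theorem~\ref{thm:AHH} applies to $\cH_X$.

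\smallskip
\noindent\textsc{Step 2}: The condition $G\in\cF$ is open. Indeed, by d\'evissage in $\cB$, the triangulated category generated by $\cF$ consists of the triples in $\cC$ whose two components have finite support. Lying in this category is an open condition, and its intersection with $\cH_X$ is $\cF$. Moreover $\cM$ is quasi-compact. The simple objects of $\cF$ form a bounded family, and $|Z_\Sigma(\vv)|$ bounds the number of factors.

\smallskip
\noindent\textsc{Step 3}: The stack $\cM$ is closed in the stack of objects of $\cH_X$. Let $\cG$ be a family of objects of $\cH_X$ over a smooth pointed curve $(B,0)$, with fibres in $\cF$ away from $0$. By flatness, $\cG_0$ lies in $\cH$ and $j\cG_0$ has finite length. Let $G$ be the quotient of $\cG_0$ by its largest subobject in $\ker j$. By Lemma~\ref{lem:tglue}(i), any inclusion $\cO_y\subseteq jG$ lifts to an inclusion $T_y\subseteq G$. By induction, $\cG_0$ is an iterated extension of objects $T_y$ and of objects $F(V_k,K_k)$, where $V_k$ and $K_k$ are sheaves.

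Let $\Psi\colon\cC\to D(W)$ apply the relative $\RHom(\sO,-)$ to the component in $\cC_1$. It sends $\cF$ to complexes with finite support, and it sends $F(V,K)$ to $V\oplus V[-3]$. So outside a finite set, $\Psi\cG_0$ has cohomology only in degrees $0$ and $3$, and its support is the union of the supports of the $V_k$. Suppose that this support has a component of positive dimension. At its generic point, the complex $\Psi\cG$ on $W\times B$ has nonzero cohomology of finite length. The complex $\Psi\cG_0$ is the cone of multiplication by a uniformiser of $B$, so it has cohomology in two consecutive degrees there. This is a contradiction. Hence every $V_k$ has finite length. Then $\sum\rk K_k=\Im Z'(\cG_0)=0$, so $\cG_0\in\cF$.

Theorem~\ref{thm:AHH} now provides $M$.

\smallskip
\noindent\textsc{Step 4}: It remains to prove closedness in a family $\cG$ of objects of $\cP_\Sigma(1)$ over $(B,0)$, with fibres in $\cM$ away from $0$. As $\cM$ is universally closed, after a base change there is a second family $\cG'$ that agrees with $\cG$ away from $0$ and has $\cG'_0\in\cF$. Multiplying this identification by a power of a uniformiser $u$ gives a map $\cG\to\cG'$. Let $J\in D(X)$ be the pushforward of its cone. Then $u$ acts nilpotently on $J$, and $\cone(u)\cong\cone(\cG_0\to\cG'_0)$.

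With respect to the heart of $\Sigma$, this cone has cohomology in $\cP_\Sigma(1)$, in degrees $-1$ and $0$ only. A nilpotent endomorphism of a nonzero object has nonzero kernel and cokernel, so $J$ lies in the heart. It is an iterated extension of subobjects of $\ker u$, so $J\in\cP_\Sigma(1)$. Therefore $[\cG_0']-[\cG_0]=[J]-[J]=0$ in $K(\cP_\Sigma(1))$. Thus $\cG_0$ is S-equivalent to $\cG_0'$, and it lies in $\cF$.
\end{proof}

\subsection{Line bundles on the moduli space}

\begin{proof}[Proof of Theorem~\ref{thm:nonprojective}]
By Proposition~\ref{prop:moduli}, we need only show that no line bundle $A$ on $M$ is ample. Fix $w_0\in W$, and consider the morphisms
\begin{align*}
g\colon W^3\times\Sym^{d_++d_-}P&\longrightarrow M,&(w_1,w_2,w_3,D)&\longmapsto R_{w_1}\oplus R_{w_2}\oplus\Phi\cO_{w_3}\oplus\cO_D,\\
h\colon W\times\PP^1\times\PP^1&\longrightarrow M,&(w,c,c')&\longmapsto Q_{w,c}\oplus Q_{w_0,c'}.
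\end{align*}
As $W$ is rational, $g^*A=A_1\boxtimes A_2\boxtimes A_3\boxtimes\cO(n)$ for some $A_k\in\Pic W$ and some integer $n$. Proposition~\ref{prop:family} gives
\begin{align*}
h(w,c_+,c_-)&=g\bigl(w,w_0,w_0,\gamma_+(w)+\gamma_-(w_0)\bigr),\\
h(w,c_-,c_+)&=g\bigl(w,w_0,w,\gamma_-(w)+\gamma_+(w_0)\bigr).
\end{align*}
The restriction of $h^*A$ to $W\times\{(c,c')\}$ is independent of $(c,c')$. In additive notation, this says that
\[
A_1+nD_+=A_1+A_3+nD_-.
\]
So $A_3=nH$ by Lemma~\ref{lem:e}, and $A_3^2=0$. On the other hand, $A_3$ is the pullback of $A$ under the map $w\mapsto g(w_0,w_0,w,D)$, for any fixed $D$. This map is injective by the uniqueness of stable factors, so it is finite. If $A$ were ample, then $A_3$ would be ample, a contradiction.
\end{proof}

\end{document}
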